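# Globalizing Confluent Partial Actions by Extension of Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Megrelishvili and Schröder on confluent partial monoid actions. These state that a topological or metric space embeds in its universal globalization, that the globalization of a closed action keeps normality and dimension, and that every infinite normal (metric) space embeds in a normal (metrically) ultrahomogeneous space of the same dimension and cardinality. All the proofs rest on one lemma about defining functions on the globalization. We also show that the version of the topological embedding theorem stated for arbitrary translates needs a hypothesis, and we determine exactly when it holds.

*Keywords:* partial action, globalization, confluence, ultrahomogeneous space, dimension.

*MSC:* 54D35, 54C20, 54F45, 20M30.

## Introduction

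Given some partially defined maps on a space $X$, one would like to enlarge $X$ until they are defined everywhere, without altering the topology or metric of $X$. Shimrat's homogeneous extension [10] and Uspenskij's ultrahomogeneous metric extension [11] solve problems of this kind. A general framework is provided by partial actions, of groups [3] or of monoids [7]. Each partial action has a universal globalization $Y$, and the question is whether $X$ is a subspace of $Y$. For group actions with open domains this was settled by Abadie [1] and by Kellendonk and Lawson [4]. With arbitrary domains it can fail [7, Example 3.2].

The central result of Megrelishvili and Schröder [7] is that $X$ *is* a subspace of $Y$ whenever the action is confluent. Later categorical treatments [5, 9] characterize globalizability by pullback conditions, and [9] obtains a subspace embedding for open domains. For confluent actions with arbitrary domains, we know of no proofs other than those of [7].

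In the topological case, the proof in [7] builds an increasing system of subsets of $Y$, maintains four properties of this system by induction, and derives a fifth. We keep its recursion over prefixes of normal words, but we work only in $X$. A function on $Y$ is the same thing as a family of functions on $X$ satisfying one equation for each appended letter (Lemma 1.3). The embedding theorem then comes down to the formula $C_{pg}=\overline{g^{-1}[C_p]}$.

In the metric case, [7] describes distances as infima over paths, reduces the paths, and sorts them into seven types. Dimension is then handled by a second induction, using a theorem of Dowker. We use no paths. Applying the same lemma to McShane's extension formula [6] gives one estimate, from which the isometric embedding, separatedness and preservation of dimension all follow. The arguments for normality and for the final iteration to an ultrahomogeneous space follow those of [7], and are included to make the account complete.

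One statement of [7] cannot be proved as it stands. Theorem 3.3 there asserts that not only $X$, but also a certain part of each translate of $X$, is embedded in $Y$. Example 2.5 refutes the assertion about translates, and Corollary 2.4 gives the necessary and sufficient condition for it. The embedding of $X$ itself holds without restriction.

## 1. Confluent Partial Actions

We first recall the setting of [7]. Throughout, $X$ is non-empty.

**Definition 1.1.** A *partial action* $\alpha$ of a monoid $M$, with unit $e$, on $X$ is a partial map $(u,x)\mapsto u\cdot x$ from $M\times X$ to $X$ with two properties. First, $e\cdot x=x$. Second, if $v\cdot x$ is defined, then $(uv)\cdot x$ and $u\cdot(v\cdot x)$ are either both undefined, or both defined and equal.

Its *universal globalization* $Y$ is the quotient of $M\times X$ obtained by identifying $(uv,x)$ with $(u,v\cdot x)$ whenever $v\cdot x$ is defined. The monoid acts on $Y$ by $u\cdot[v,x]=[uv,x]$. We put $\iota_w(x)=[w,x]$, and also write $w\cdot x$ for this point.

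Suppose that $M$ is presented by a set $G$ of generators and by directed rules $l\to r$ between words in $G^*$. A word is *reduced* by replacing a subword $l$ with $r$. A pair $(w,x)\in G^*\times X$ is reduced either by reducing $w$, or by an *evaluation*
$$(pg,x)\to(p,g\cdot x)\qquad(g\in G,\ x\in\operatorname{dom}g).$$
Words and pairs that cannot be reduced are *normal*.

**Definition 1.2.** The action $\alpha$ is *confluent* if $M$ has such a presentation in which one-letter words are normal and the following hold.

(i) On both $G^*$ and $G^*\times X$, reduction terminates, and each class of the equivalence relation it generates contains exactly one normal element.

(ii) If $w\cdot x=y$ in $X$, then $(w,x)$ reduces in finitely many steps to $((),y)$.

*From now on, $\alpha$ is confluent.* We identify $M$ with the set of normal words and write $u\preceq v$ if $u$ is a prefix of $v$. Prefixes of normal words are normal. The notation $pg$ will stand for a normal word with last letter $g$. Put
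$$B_e=\emptyset,\qquad B_{pg}=\operatorname{dom}g,\qquad R_w=X\setminus B_w.$$
The normal pairs are thus the $(w,x)$ with $w\in M$ and $x\in R_w$.

Reduction does not change the image of a pair in $Y$. Conversely, by (ii), the identifications defining $Y$ are consequences of reductions. Hence (i) gives:

> **(N)** Each point of $Y$ has exactly one *normal form* $w\cdot x$, with $w\in M$ and $x\in R_w$.

In particular $\iota_e$ is injective, and we regard $X$ as a subset of $Y$.

Only evaluations apply to a pair whose word is normal. So by (ii), the partial map of $w\in M$ is the composite of the partial maps of its letters. Continuity and non-expansiveness of $\alpha$ therefore need only be checked on generators. A continuous action is *closed* if every $\operatorname{dom}g$ is closed. For $C\subset X$, we write $g^{-1}[C]$ for $\{x\in\operatorname{dom}g\mid g\cdot x\in C\}$.

**Lemma 1.3.** *Let $(f_w)_{w\in M}$ be a family of maps from $X$ to a set $K$ which is **compatible**, in the sense that*
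$$f_{pg}(x)=f_p(g\cdot x)\qquad\text{for all normal } pg \text{ and all } x\in\operatorname{dom}g.$$
*Then there is a map $F:Y\to K$ with $F\circ\iota_w=f_w$ for all $w\in M$.*

*Proof.* By (N), we may define $F(w\cdot x)=f_w(x)$ for $x\in R_w$. In the remaining case, $w=pg$ and $x\in\operatorname{dom}g$, and induction on the length of $w$ gives
$$F(w\cdot x)=F(p\cdot(g\cdot x))=f_p(g\cdot x)=f_w(x).\qquad\square$$

The following examples will supply the applications.

**Example 1.4.** Let $\Gamma$ be a set of partial maps of $X$.

(i) Take $G=\Gamma$ and no rules, so that $M$ is a free monoid.

(ii) If the members of $\Gamma$ are injective, adjoin for each $g\in\Gamma$ a letter $\bar g$ standing for the inverse partial map. Put $\bar{\bar g}=g$, and take the rules $g\bar g\to()$ for all letters $g$. Then $M$ is a free group.

In both cases, reduction shortens words. Two different reduction steps commute unless they overlap in a subword $g\bar gg$, or in a pair $(w\bar gg,x)$ with $x\in\operatorname{dom}g$. In the first case their results coincide, and in the second both lead to $(w,x)$. Newman's Lemma [8] says that a terminating relation has a unique normal element in each class, provided any two one-step reducts of an element have a common reduct. So Definition 1.2(i) holds.

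Now $M$ acts on the classes of pairs by left concatenation. Restrict this action to $X$, viewed as the set of classes of the normal pairs $((),x)$. Since each pair reduces to the normal element of its class, the restriction satisfies Definition 1.2(ii). It is thus a confluent partial action in which the generators act as prescribed.

## 2. Topological Globalizations

Let $X$ be a topological space and let $\alpha$ be continuous. The globalization carries the final topology: $A\subset Y$ is closed iff every $\iota_w^{-1}[A]$ is closed. Thus a map $F$ on $Y$ is continuous iff every $F\circ\iota_w$ is. In particular, $M$ acts continuously on $Y$.

**Theorem 2.1** ([7, Corollary 3.4]). *The inclusion $X\hookrightarrow Y$ is a topological embedding.*

*Proof.* The inclusion is continuous. Given a closed set $C\subset X$, define closed subsets of $X$ by
$$C_e=C,\qquad C_{pg}=\overline{g^{-1}[C_p]}.\tag{1}$$
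Since $g^{-1}[C_p]$ is closed in $\operatorname{dom}g$, we have $C_{pg}\cap\operatorname{dom}g=g^{-1}[C_p]$. This says that the characteristic functions of the $C_w$ are compatible. By Lemma 1.3, there is a set $A\subset Y$ with $\iota_w^{-1}[A]=C_w$ for all $w$. So $A$ is closed and $A\cap X=C$. $\square$

**Remark 2.2.** The point of the argument is that the relations of $M$ can be ignored. Suppose, for instance, that the generators extend to continuous self-maps $\hat g$ of some space $\hat X\supset X$. Even if these maps violate the relations, sending a normal form $g_1\cdots g_n\cdot x$ to $\hat g_1\cdots\hat g_n(x)$ defines a continuous map $Y\to\hat X$ that fixes $X$, by Lemma 1.3. Formula (1) does the same for one closed set at a time.

The same proof identifies the topology that $Y$ induces on any translate of $X$.

**Proposition 2.3.** *Let $u=g_1\cdots g_n$ be normal. A set $C\subset X$ has the form $\iota_u^{-1}[A]$ with $A$ closed in $Y$ iff there are closed sets $C_0,\dots,C_n=C$ in $X$ such that*
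$$C_i\cap\operatorname{dom}g_i=g_i^{-1}[C_{i-1}]\qquad(1\le i\le n).\tag{2}$$

*Proof.* Given $A$, let $C_i=\iota_{g_1\cdots g_i}^{-1}[A]$. Conversely, assign the sets $C_i$ to the prefixes of $u$, use (1) for all other normal words, and apply Lemma 1.3. $\square$

**Corollary 2.4.** *The map $\iota_u:R_u\to Y$ is an embedding iff every closed subset of $R_u$ equals $C_n\cap R_u$ for some chain of closed sets satisfying (2). This is so if $B_u$ is closed, if $B_u$ is open, or if $M$ is a group.*

*Proof.* The map is continuous, and it is injective by (N). So the criterion follows from Proposition 2.3. Let $C$ be closed in $R_u$. If $B_u$ is closed, take $C_n=C\cup B_u$ and $C_i=X$ for $i<n$. If $B_u$ is open, take $C_n=C$ and $C_i=\emptyset$ for $i<n$. If $M$ is a group, then $\iota_u$ is the embedding of Theorem 2.1 followed by a homeomorphism of $Y$. $\square$

In [7, Theorem 3.3], the map $\iota_u:R_u\to Y$ is claimed to be an embedding in all cases. The induction there starts from an open subset of $R_u$ and needs it to be open in $X$. This is harmless for $u=e$, but not in general.

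**Example 2.5.** Let $X=\mathbb R$, and let the free monoid on one generator $g$ act as in Example 1.4(i), with $g$ the constant map $\mathbb Q\to\{0\}$. This action is continuous and confluent, and $R_g=\mathbb R\setminus\mathbb Q$.

Let $V\subset Y$ be an open set meeting $g\cdot R_g$. The non-empty open set $\iota_g^{-1}[V]$ contains a rational number, so $0\in V$. Hence $\iota_g^{-1}[V]$ contains all of $\mathbb Q$, and its trace on $R_g$ is dense in $R_g$. That trace therefore cannot be $(0,1)\setminus\mathbb Q$. So $\iota_g:R_g\to Y$ is not an embedding.

## 3. Preservation of Normality and Dimension

Write $X\,\tau\,K$ if every continuous map from a closed subspace of $X$ to the space $K$ extends continuously to $X$. Normal spaces are understood to be $T_1$, and $\dim$ is covering dimension. We use the following classical facts (see [2]).

- A $T_1$-space $X$ is normal iff $X\,\tau\,[0,1]$.
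- A normal space $X$ has $\dim X\le n$ iff $X\,\tau\,S^n$.
- Dimension does not increase on passing to a closed subspace.
- A normal space covered by countably many closed subspaces of dimension at most $n$ has dimension at most $n$ (the *countable sum theorem*).

**Theorem 3.1** ([7, Theorem 4.10]). *If $\alpha$ is closed and $X\,\tau\,K$, then $Y\,\tau\,K$.*

*Proof.* Let $A\subset Y$ be closed and let $\psi:A\to K$ be continuous. We recursively choose continuous maps $f_w:X\to K$ that agree with $\psi\circ\iota_w$ on the closed set $\iota_w^{-1}[A]$. Let $f_e$ be any such map.

For $w=pg$, we also prescribe $f_w(x)=f_p(g\cdot x)$ on the closed set $\operatorname{dom}g$. The two prescriptions agree on the overlap, since there $\iota_w(x)=\iota_p(g\cdot x)\in A$. They thus define a continuous map on a closed set, which we extend to $X$. Lemma 1.3 now yields a continuous extension of $\psi$ to $Y$. $\square$

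**Corollary 3.2** ([7, Corollary 4.11]). *If $\alpha$ is closed and $X$ is normal, then $Y$ is normal, $X$ is closed in $Y$, and $\dim Y=\dim X$.*

*Proof.* Let $A\subset Y$ be either $X$ or a singleton. By (N), the set $\iota_{pg}^{-1}[A]$ consists of $g^{-1}[\iota_p^{-1}[A]]$ and at most one further point. By induction, all the sets $\iota_w^{-1}[A]$ are closed. So $X$ is closed in $Y$, and $Y$ is $T_1$. Now apply Theorem 3.1 with $K=[0,1]$ and $K=S^n$. $\square$

## 4. Non-Expansive Partial Actions

Let $d$ be a *weak pseudometric* on $X$, that is, a pseudometric that may take the value $\infty$. Let $\alpha$ be non-expansive. The globalization carries the largest weak pseudometric $D$ for which all the $\iota_w$ are non-expansive.

By maximality, a map $F$ from $Y$ to a weak pseudometric space is non-expansive as soon as every $F\circ\iota_w$ is. In particular, $M$ acts non-expansively on $Y$. We shall use the target $[0,\infty]$, with distance $|s-t|$ and the convention $|\infty-\infty|=0$.

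For $a\in Y$ with normal form $u\cdot x$, put
$$\rho(a)=d(x,B_u),$$
where $\inf\emptyset=\infty$. The next lemma takes the place of [7, Lemma 5.9] and of the classification of paths behind it.

**Lemma 4.1.** *Let $a=u\cdot x$ and $b=v\cdot y$ be normal forms. If $D(a,b)<\min\{\rho(a),\rho(b)\}$, then $u=v$ and $D(a,b)=d(x,y)$.*

*Proof.* Define non-expansive functions $f_w:X\to[0,\infty]$ recursively by
$$
f_w(z)=\begin{cases}
\rho(a)&\text{if }u\not\preceq w,\\[2pt]
\min\{\rho(a),\,d(x,z)\}&\text{if }w=u,\\[2pt]
\inf_{t\in\operatorname{dom}g}\bigl(f_p(g\cdot t)+d(t,z)\bigr)&\text{if }w=pg\text{ and }u\preceq p.
\end{cases}
$$
This family is compatible. In the first case, both sides of the required equation are $\rho(a)$. The same holds in the second case, because $d(x,z)\ge\rho(a)$ for $z\in B_u$. In the third case, the function $t\mapsto f_p(g\cdot t)$ is non-expansive, so for $z\in\operatorname{dom}g$ the infimum is attained at $t=z$.

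Lemma 1.3 gives a non-expansive function $F$ on $Y$ with $F(a)=f_u(x)=0$. Therefore
$$f_v(y)=F(b)\le D(a,b)<\rho(a).$$
This forces $u\preceq v$, and by symmetry $u=v$. The displayed inequality then gives $d(x,y)\le D(a,b)$. The reverse inequality holds because $\iota_u$ is non-expansive. $\square$

**Theorem 4.2** ([7, Theorem 5.4]). *The inclusion $X\hookrightarrow Y$ is isometric.*

*Proof.* Let $x,y\in X$. Since $\rho=\infty$ on $X$, Lemma 4.1 applies if $D(x,y)<\infty$. Otherwise $d(x,y)\ge D(x,y)=\infty$. $\square$

**Theorem 4.3** ([7, Theorem 5.14]). *Let $X$ be a metric space, and let the domains of all generators be closed and non-empty. Then $Y$ is a metric space, $X$ is closed in $Y$, and $\dim Y=\dim X$.*

*Proof.* For $t\in\operatorname{dom}g$, we have $D(pg\cdot x,\;p\cdot(g\cdot t))\le d(x,t)$. By induction on length, every point is at finite distance from $X$, so $D$ is finite. Since the domains are closed, $\rho$ is positive everywhere. By Lemma 4.1, $D(a,b)=0$ then implies $a=b$. Thus $D$ is a metric.

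Suppose that a sequence $(a_i)$ with $\inf\rho(a_i)>0$ converges to a point with normal form $v\cdot y$. By Lemma 4.1, the $a_i$ eventually have normal forms $v\cdot x_i$, and $x_i\to y$. It follows that $X$ is closed in $Y$, and so is each of the sets
$$Q_k=\{a\in Y\mid\rho(a)\ge1/k\},\qquad k\ge1.$$

Fix $k$, and let $E_u=\{x\in X\mid d(x,B_u)\ge1/k\}$. Then $Q_k$ is the union of the sets $u\cdot E_u$. By Lemma 4.1, these sets are at distance at least $1/k$ from one another, and each map $\iota_u:E_u\to u\cdot E_u$ is a homeomorphism. So $Q_k$ is a topological sum of closed subspaces of $X$, and $\dim Q_k\le\dim X$.

The $Q_k$ cover $Y$, so the countable sum theorem gives $\dim Y\le\dim X$. Equality holds because $X$ is a closed subspace. $\square$

**Corollary 4.4** (cf. [7, Theorem 5.17]). *Let $X$ be a metric space. Let $\Gamma$ be a set of non-expansive maps from non-empty closed subspaces into $X$ (respectively, of isometries between non-empty closed subspaces). Then $X$ is a closed metric subspace of a metric space $Y$ such that*
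$$\dim Y=\dim X,\qquad |Y|\le\max\{|X|,|\Gamma|,\aleph_0\},$$
*and every member of $\Gamma$ extends to a non-expansive self-map (respectively, a bijective isometry) of $Y$.*

*Proof.* Apply Theorems 4.2 and 4.3 to Example 1.4(i) or (ii). A group acting non-expansively acts by bijective isometries, and $Y$ is a quotient of $M\times X$. $\square$

A metric (topological) space is *ultrahomogeneous* if every isometry (homeomorphism) between finite subspaces extends to an isometry (homeomorphism) of the space onto itself.

**Theorem 4.5** ([7, Theorem 5.18 and Remark 5.19]). *Every metric (normal) space $X$ is a closed subspace of an ultrahomogeneous metric (normal) space $Z$ with*
$$\dim Z=\dim X,\qquad |Z|\le\kappa:=\max\{|X|,\aleph_0\}.$$
*In the metric case the inclusion is isometric. If $X$ is infinite, then $|Z|=|X|$.*

*Proof.* We start with the metric case. Put $Z_0=X$. Let $\Gamma_n$ consist of all isometries between non-empty finite subsets of $Z_n$, together with, for $n>0$, one extension to $Z_n$ of each member of $\Gamma_{n-1}$. Corollary 4.4, applied to $Z_n$ and $\Gamma_n$, provides $Z_{n+1}$ and the extensions needed at the next stage, all of them bijective isometries. By induction, $|Z_n|,|\Gamma_n|\le\kappa$ and $\dim Z_n=\dim X$.

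Let $Z=\bigcup_n Z_n$. Each $Z_n$ is closed in every later $Z_m$, and hence in $Z$. So $\dim Z=\dim X$ by the countable sum theorem. An isometry between non-empty finite subsets of $Z$ belongs to some $\Gamma_n$, and the union of its successive extensions is an isometry of $Z$ onto itself.

In the normal case, carry out the same construction with homeomorphisms, using Example 1.4(ii), Theorem 2.1 and Corollary 3.2. Give $Z$ the direct limit topology. Then points are closed, each $Z_n$ is a closed subspace, and the unions of successive extensions are homeomorphisms.

If $X\,\tau\,K$, then $Z_n\,\tau\,K$ for all $n$, by Theorem 3.1. A continuous map from a closed set $A\subset Z$ to $K$ therefore extends successively to $A\cup Z_0$, $A\cup Z_1$, and so on. Hence $Z\,\tau\,K$. Taking $K=[0,1]$ and $K=S^n$ completes the proof. $\square$

**Remark 4.6.** Two conditions left implicit in [7] are necessary here. In Corollary 4.4, a partial isometry with closed domain must also have closed range if it is to extend to a bijective isometry of a space in which $X$ is closed. In the metric case of Theorem 4.5, the equality $|Z|=|X|$ cannot be required for finite $X$, since $\{0,1,3\}\subset\mathbb R$ is not metrically homogeneous.

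## 5. Conclusion and Outlook

Confluence enters the arguments above through Lemma 1.3, which turns the construction of a function on $Y$ into a succession of extension problems on $X$. Solving these problems by closure gives the topological embedding theorem. Solving them by extension from closed subspaces gives normality and dimension, and solving them by McShane's formula gives the metric theorems.

The same approach should be useful in other categories whose subspaces are detected by extendable functions, such as uniform spaces. It does not address the question, raised in [7], of whether the metric space $Z$ of Theorem 4.5 can also be given the weight of $X$.
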